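\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cZ{\mathcal{Z}}
\def\eps{\varepsilon}

\title{On Lagrange's theorem for $p$-adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J70, 11D88, 11N45, 11Y65.}
\keywords{$p$-adic continued fractions, Lagrange's theorem, periodicity, quadratic irrationals.}

\begin{document}

\begin{abstract}
A long-standing problem in the theory of $p$-adic continued fractions asks for an algorithm, defined on all of $\QQ_p$, for which Lagrange's theorem holds. We construct one for every odd prime $p$. It reads finitely many $p$-adic digits at each step and produces a convergent simple continued fraction with partial quotients in $\ZZ[1/p]$, which is finite exactly for rational numbers and periodic exactly for quadratic irrationals. In the second part we turn to Browkin's algorithm and prove that, for every $p\ge7$, a positive proportion of the quadratic irrationals of norm $-1$ have a non-periodic Browkin expansion.
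\end{abstract}

\maketitle

\section{Introduction}

The continued fraction of a real number is finite when the number is rational and, by the theorems of Euler and Lagrange, periodic precisely when it is a quadratic irrational. The search for a $p$-adic counterpart began with Mahler \cite{Mah}, and led to the algorithms of Schneider \cite{Sch}, Ruban \cite{Rub} and Browkin \cite{Br1,Br2}. The first two do not terminate on all rationals, and they do not satisfy Lagrange's theorem \cite{Weg,Oot,CVZ}. Browkin's first algorithm does terminate on the rationals. Its periodic expansions were studied by Bedocchi \cite{Bed} and by Capuano, Murru and Terracini \cite{CMT}, whose conjecture on the even period lengths of square roots was recently proved by Barbero, Murru and Urani \cite{BMU}. Two basic questions are recorded as open in the survey \cite{Ro1} and in \cite{BMU}. Is there any $p$-adic algorithm for which Lagrange's theorem holds? And does it hold for Browkin's?

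Periodicity theorems are known for procedures which are given more information than the $p$-adic number itself. Saito, Tamura and Yasutomi \cite{STY} use its minimal polynomial, and Bekki \cite{Bek} uses a complex embedding. Barbero, Cerruti and Murru \cite{BCM} write down a periodic representation of a given quadratic irrational. Wang and Deng \cite{WD} use the trace, and obtain periodicity for small primes. As Romeo \cite[Section 3]{Ro2} stresses, what is missing is an algorithm that applies to an arbitrary element of $\QQ_p$, without being told a minimal polynomial, and becomes periodic if and only if that element is quadratic.

The first part of this paper provides such an algorithm for every odd $p$ (Theorem \ref{thm:lagrange}). We keep the classical recursion $\alpha_{n+1}=1/(\alpha_n-S(\alpha_n))$ and define a new function $S\colon\QQ_p\to\ZZ[1/p]$. Apart from $x=0$ and $x=\pm p^k$, where the algorithm stops, $S(x)$ is determined by finitely many digits of $x$. Every expansion converges to its input. It is finite if and only if the input is rational, and periodic if and only if the input is a quadratic irrational.

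There are two ingredients. Section \ref{sec:red} gives a reduction procedure for a \emph{known} quadratic irrational. Like Gauss reduction and the algorithms of \cite{WD}, it takes partial quotients near half the trace, but it is periodic for every odd $p$. In Section \ref{sec:alg} we use the valuation of a complete quotient to decide how many of its digits to read. If these digits match those of a suitably scaled quadratic irrational of small height, we follow the reduction procedure. Otherwise we take a step that raises the precision. Recovering an algebraic number from an approximation is a familiar idea (see \cite{KLL}). The work here lies in doing it with one fixed function $S$, and in showing that false matches destroy neither convergence nor periodicity. The price is that the partial quotients have large height and that $|x-S(x)|_p<1$ does not always hold. We make no claim of efficiency or of best approximation.

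The second part concerns Browkin's algorithm. It was observed in \cite[Section 3]{CMT} that numbers of norm $-1$ do not always seem to have a periodic expansion. We prove that for every $p\ge7$ a positive proportion of them, ordered by height, are non-periodic (Theorem \ref{thm:density}). The criterion of Section \ref{sec:crit} comes from inspecting the middle of a palindromic period, as Legendre did for real continued fractions. It also uses the factorizations of R\'edei and Reichardt \cite{RR} and a variant of the obstruction of Dirichlet and Scholz \cite{Scz} to the negative Pell equation. In Section \ref{sec:count} we count the numbers satisfying it, by the method of Heath-Brown \cite{HB} and Fouvry and Kl\"uners \cite{FK}. This second part says nothing about $p=3,5$ or about square roots of integers.

\section{Preliminaries and notation}

Throughout, $p$ is an odd prime, on which implied constants may depend. We write $v_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, and $|\cdot|$ for the Euclidean absolute value. \emph{Periodic} means eventually periodic.

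Any function $\varphi\colon\QQ_p\to\ZZ[1/p]$ defines an expansion $[a_0,a_1,\dots]$ of $\alpha\in\QQ_p$ by
\begin{equation}\label{eq:algo}
\alpha_0=\alpha,\qquad a_n=\varphi(\alpha_n),\qquad \alpha_{n+1}=\frac1{\alpha_n-a_n},
\end{equation}
stopping if $\alpha_n=a_n$. The convergents $A_n/B_n$ are given by $A_{-1}=B_{-2}=1$, $A_{-2}=B_{-1}=0$ and
\[
\begin{pmatrix}A_n&A_{n-1}\\B_n&B_{n-1}\end{pmatrix}=
\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}.
\]
We call this the \emph{matrix of} $a_0,\dots,a_n$. As a M\"obius map it sends $\alpha_{n+1}$ to $\alpha$. Induction gives the algebraic identity
\begin{equation}\label{eq:prod}
B_n\alpha-A_n=(-1)^n\prod_{i=0}^n(\alpha_i-a_i).
\end{equation}

For $x\in\QQ_p$ of degree at most $2$, let $f_x\in\ZZ[X]$ be its primitive minimal polynomial with positive leading coefficient, and let $H(x)$ be the largest absolute value of a coefficient. The conjugate of a quadratic $x$ is $x^c$.

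\begin{lemma}\label{lem:height}
Let $x\ne y$ be elements of $\QQ_p$ of degree at most $2$.
\begin{itemize}
\item[a)] $|x|_p\le H(x)$.
\item[b)] If $\cM$ is a non-singular integer matrix with entries of absolute value at most $Y$, and $\cM x\neq\infty$, then $H(\cM x)\le6Y^2H(x)$.
\item[c)] $v_p(x-y)\le 2\log_pH(x)+2\log_pH(y)+2$.
\end{itemize}
\end{lemma}

\begin{proof}
By Gauss's lemma, $f_x$ and $f_y$ are products of linear factors in $\ZZ_p[X]$. This gives a). For b), substitute the adjugate of $\cM$ in $f_x$. For c), take the resultant of $f_x$ and $f_y$, or the discriminant if $f_x=f_y$. It is a non-zero integer of absolute value at most $9H(x)^2H(y)^2$, and it lies in $(x-y)\ZZ_p$.
\end{proof}

The \emph{Browkin expansion} is \eqref{eq:algo} with $\varphi=s$, where $s(x)$ is the element of $\ZZ[1/p]\cap(-p/2,p/2)$ with $|x-s(x)|_p<1$. Note that $s(-x)=-s(x)$. A quadratic irrational is \emph{regular} if $|\alpha^c|_p<1<|\alpha|_p$.

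\begin{proposition}[{\cite{Bed}, \cite[Propositions 3.1 and 3.4]{CMT}}]\label{prop:galois}
Let $\alpha$ be regular, with Browkin expansion $[a_0,a_1,\dots]$. Then every $\alpha_n$ is regular, and the Browkin expansion of $-1/\alpha_n^c$ is $a_{n-1},\dots,a_0$ followed by that of $-1/\alpha^c$. If the expansion of $\alpha$ is periodic, it is purely periodic.
\end{proposition}

\section{Reduction of quadratic irrationalities}\label{sec:red}

For a quadratic irrational $\xi\in\QQ_p$ write
\[
f=f_\xi=PX^2+QX+R,\qquad \Delta=Q^2-4PR,\qquad D=|\Delta|,\qquad \tau=-\frac Q{2P}.
\]
Let $\cR$ be the set of those $\xi$ with $p\nmid\Delta$ and $|\xi^c|_p\le1\le|\xi|_p$. It contains all regular numbers, since for them $p\mid P$ and $p\nmid Q$. For $\xi\in\cR$, Gauss's lemma gives $|P|_p^{-1}=|\xi|_p=|\xi-\xi^c|_p$.

The set $\Lambda=\{b\in\ZZ[1/p]:|\xi-b|_p\le1\}$ is a coset of $\ZZ$. For $b\in\Lambda$ the polynomial $f(b+X)=P(X+b-\xi)(X+b-\xi^c)$ has coefficients in $\ZZ_p\cap\ZZ[1/p]=\ZZ$. We call $b\in\Lambda$
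\begin{itemize}
\item \emph{admissible} if $|\xi^c-b|_p\ge1$;
\item \emph{close} if $|\xi-b|_p<1$;
\item \emph{neutral} if it is admissible and not close.
\end{itemize}
The close elements are admissible and form one coset of $p\ZZ$. The inadmissible elements form at most one coset. So among two consecutive elements of $\Lambda$ at least one is admissible, and among three at least one is neutral.

If $b$ is admissible, then $\xi'=1/(\xi-b)$ lies in $\cR$ and has the same discriminant, and
\begin{equation}\label{eq:next}
f_{\xi'}=\pm\big(f(b)X^2+2P(b-\tau)X+P\big),\qquad f(b)=P(b-\tau)^2-\frac{\Delta}{4P}.
\end{equation}
Moreover $|\xi'|_p=1$ if and only if $b$ is neutral.

Let $b(\xi)$ be the admissible element nearest to $\tau$ on the real line, so that $|b(\xi)-\tau|\le1$. Here and below, ties are resolved in favour of the smaller element.

\begin{lemma}\label{lem:descent}
Let $\xi\in\cR$ with $P>D$, and let $z$ be a complex root of $f$. Then $|z-b(\xi)|<1$, and $|z-b(\xi)|\le|z-b|$ for every admissible $b$. In particular $|f(b(\xi))|<P$, and $b(\xi)$ minimizes $|f|$ among the admissible elements.
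\end{lemma}

\begin{proof}
On $\Lambda+\frac12\ZZ$ the values of $4f$ are non-zero integers, while $|f(\tau)|=D/4P<1/4$.

If $\Delta>0$, it follows that the closed interval between the roots contains no point of $\Lambda+\frac12\ZZ$. Hence the distances to $z$ and to $\tau$ order $\Lambda$ in the same way. Also $z$ lies strictly between two consecutive elements of $\Lambda$, one of which is admissible.

If $\Delta<0$, then $|z-b|^2=(b-\tau)^2+D/4P^2$, so again the orders agree. Since $\tau\notin\Lambda$ and $2P(b-\tau)\in\ZZ$, we have $|b(\xi)-\tau|\le1-1/2P$. Thus $|z-b(\xi)|^2\le1-1/P+(1+D)/4P^2<1$.
\end{proof}

\begin{definition}\label{def:sigma}
A \emph{state} is a pair $(\xi,\eps)$ with $\xi\in\cR$ and $\eps=\pm1$, such that $|\xi|_p=1$ if $\eps=1$. Its \emph{digit} $\sigma(\xi,\eps)$ is as follows.
\begin{itemize}
\item If $\eps=-1$ and $P\le D$, it is the non-zero neutral element nearest to $\tau$.
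\item If $\eps=-1$ and $P>D$, it is $b(\xi)$ when this is neutral, and otherwise the smallest neutral element among $b(\xi)\pm1$.
\item If $\eps=1$ and $P\le10D$, it is the close element nearest to $\tau$.
\item If $\eps=1$ and $P>10D$, it is $b(\xi)$.
\end{itemize}
We put $T(\xi,\eps)=\big(1/(\xi-\sigma(\xi,\eps)),-\eps\big)$.
\end{definition}

The digit is neutral when $\eps=-1$, so $T$ maps states to states. In every case $|\sigma-\tau|\le p$, and in the first case $|\sigma-\tau|\le3$.

\begin{proposition}\label{prop:orbit}
Let $(\xi_n,\eps_n)_{n\ge0}$ be an orbit of $T$ with digits $b_n$, and put $J_n=\sum_{i<n}v_p(\xi_i-b_i)$. Let $z_n$ be the image of $\xi_n$ under either complex embedding of $\QQ(\xi_0)$. Then:
\begin{itemize}
\item[a)] $H(\xi_n)\ll H(\xi_0)+D$, so the orbit is periodic;
\item[b)] infinitely many digits are close, so $J_n\to\infty$;
\item[c)] $\prod_{i<n}|z_i-b_i|\le(p+\sqrt D)^{2J_n+2}$;
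\item[d)] $b_n\ne0$ for $n\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $f_n$ and $P_n$ for the data of $\xi_n$. By \eqref{eq:next}, $P_{n+1}\le p^2P_n+D$ for all $n$. Consider a pair of steps $n,n+1$ with $\eps_n=-1$.

If $P_{n+1}\le10D$, we say the pair is of the first kind. Then $b_{n+1}$ is close and $P_{n+2}\le11p^2D$.

Otherwise it is of the second kind. Then $P_n>D$, because $P_n\le D$ would give $P_{n+1}\le9D+D/4$. We claim that
\begin{equation}\label{eq:pair}
|z_n-b_n|\,|z_{n+1}-b_{n+1}|<1.
\end{equation}
If $b_n=b(\xi_n)$, both factors are less than $1$ by Lemma \ref{lem:descent}. If not, $b(\xi_n)=b_n+e$ is close, with $e=\pm1$, and
\[
(\xi_n-b_n)(\xi_{n+1}-e)=e\,(b(\xi_n)-\xi_n).
\]
So $e$ is close, hence admissible, for $\xi_{n+1}$. By Lemma \ref{lem:descent} the left side of \eqref{eq:pair} is at most $|z_n-b_n||z_{n+1}-e|=|z_n-b(\xi_n)|<1$. This proves the claim. Multiplying \eqref{eq:pair} over the two embeddings gives $P_{n+2}<P_n$.

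It follows that $P_n\ll P_0+D$ for all $n$, and \eqref{eq:next} gives a). The pairs cannot all be of the second kind from some point on, which gives b). Each factor in c) is at most $p+\sqrt D$. The first $n$ steps consist of pairs of the second kind, at most $J_n$ pairs of the first kind, and at most two single steps. This gives c).

For d), suppose that $b_n=0$ with $n\ge1$. Then $|\xi_n|_p=1$, the digit $b_n$ is not close, and $P_{n+1}=|f_n(0)|=P_{n-1}$. If $\eps_n=1$, the pair $n-1,n$ can be of neither kind, which is absurd. So $\eps_n=-1$, and $P_n>D$. Since $b_{n-1}$ is not close, we have $P_{n-1}>10D$ and $b_{n-1}=b(\xi_{n-1})$. Put $e=b(\xi_n)$. By Lemma \ref{lem:descent},
\[
|f_n(e)|<P_n<P_{n-1}=|f_n(0)|.
\]
Hence $e\ne b_n$, so $e=\pm1$ and $e$ is close for $\xi_n$. Then $b_{n-1}+e$ is close for $\xi_{n-1}=b_{n-1}+1/\xi_n$, and $|f_{n-1}(b_{n-1}+e)|=|f_n(e)|<P_n=|f_{n-1}(b_{n-1})|$. This contradicts the minimality in Lemma \ref{lem:descent}.
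\end{proof}

\begin{example}\label{ex:19}
Let $p=5$ and $\sqrt{19}\equiv2\pmod5$. The digits of the orbit of $(\sqrt{19},1)$ are
$\big[2,\overline{\tfrac35,-2,\tfrac15,-3,\tfrac25,-1}\big]$.
\end{example}

\section{An algorithm satisfying Lagrange's theorem}\label{sec:alg}

\subsection{The algorithm}
We call \emph{levels} the integers $3,3^3,3^9,\dots$, each of which is the cube of the previous one. To a level $L$ and a state $(\xi,\eps)$ with $H(\xi)\le p^{3L}$ we attach the \emph{cell}
\[
U_L(\xi,\eps)=p^{\eps L}\big(\xi+p^{40L}\ZZ_p\big).
\]
Its elements have valuation $L$ if $\eps=1$, and valuation in $[-4L,-L]$ if $\eps=-1$. So the valuation determines $L$ and $\eps$. Distinct $\xi,\xi'$ of height at most $p^{3L}$ satisfy $v_p(\xi-\xi')\le12L+2$, by Lemma \ref{lem:height}. Hence the cells are pairwise disjoint.

\begin{definition}\label{def:S}
The function $S\colon\QQ_p\to\ZZ[1/p]$ is given by the first of the following rules that applies.
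\begin{itemize}
\item[(S0)] If $x=0$, or $x=\pm p^k$ with $k\in\ZZ$, then $S(x)=x$.
\item[(S1)] If $x\in U_L(\xi,\eps)$, then $S(x)=p^{\eps L}\sigma(\xi,\eps)$.
\item[(S2)] Let $L$ be the least level greater than $|v_p(x)|$. Then $S(x)$ is the element $a\in\ZZ[1/p]$ of least absolute value with $v_p(x-a)=L+1$.
\end{itemize}
\end{definition}

In (S2), the elements with $v_p(x-a)\ge L+1$ form a coset of $p^{L+1}\ZZ$, and equality holds for at least one of any two consecutive ones. Thus $0<|a|\le p^{L+1}$. The minimizer is unique, because $v_p(2a)=v_p(x)<L$.

There are finitely many cells of each level, and the level in (S2) is at most $\max(3,|v_p(x)|^3)$. So outside (S0), the value $S(x)$ is computed by a finite search from the class of $x$ modulo $p^{41(1+|v_p(x)|)^3}\ZZ_p$.

For the rest of this section, expansions are taken with $\varphi=S$. An infinite expansion uses only (S1) and (S2). The next lemma shows that consecutive steps of type (S1) follow a single orbit of $T$ at a single level.

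\begin{lemma}\label{lem:follow}
Let $x=p^{\eps L}\eta\in U_L(\xi,\eps)$. Put $b=\sigma(\xi,\eps)$, $d=v_p(\xi-b)$ and $\xi'=1/(\xi-b)$. Then $H(\xi')\le p^{7L}$ and $v_p(\eta-b)=d$, and $\eta'=1/(\eta-b)$ satisfies
\begin{equation}\label{eq:loss}
v_p(\eta'-\xi')=v_p(\eta-\xi)-2d\ge26L.
\end{equation}
The number $x'=1/(x-p^{\eps L}b)=p^{-\eps L}\eta'$ satisfies $L\le|v_p(x')|\le8L$. If it lies in a cell, that cell is $U_L(\xi',-\eps)$.
\end{lemma}

\begin{proof}
Since $D\le5H(\xi)^2$, formula \eqref{eq:next} gives $H(\xi')\le p^3H(\xi)^2\le p^{7L}$. Hence $d=-v_p(\xi')\le7L$, so $v_p(\eta-b)=d$ and \eqref{eq:loss} follows. Now $v_p(x')=-\eps L-d$, with $d=0$ if $\eps=-1$. As $8L<L^3$, a cell containing $x'$ has the form $U_L(\xi'',-\eps)$. Then $v_p(\xi'-\xi'')\ge26L>14L+6L+2$, and Lemma \ref{lem:height} forces $\xi''=\xi'$.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop:conv}
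Let $\alpha\in\QQ_p$ have an infinite expansion. Then $a_n\neq0$ for $n\ge1$, $B_n\ne0$ for all large $n$, and $A_n/B_n\to\alpha$.
\end{proposition}

\begin{proof}
A step (S2) has $a_n\ne0$. So does a step (S1) following a step (S1), by Proposition \ref{prop:orbit} d). A step (S1) following a step (S2) has $|\xi|_p=p$, so its digit is non-zero too.

Every step satisfies $|\alpha_n-a_n|_p\le|\alpha_n|_p$. Call it \emph{strict} if the inequality is strict. The only steps that are not strict are those of type (S1) with $|\xi|_p=1$ and a neutral digit. By Lemma \ref{lem:follow} and Proposition \ref{prop:orbit} b), there are infinitely many strict steps. Let $m$ be the first.

Put $y_n=-B_{n-2}/B_{n-1}\in\QQ\cup\{\infty\}$, so that $y_0=\infty$ and $y_{n+1}=1/(y_n-a_n)$. We have $|y_n-\alpha_n|_p\ge|\alpha_n|_p$ for all $n$. Indeed, the inductive step is clear if $y_n\in\{\infty,a_n\}$. Otherwise $|y_n-a_n|_p\le|y_n-\alpha_n|_p$, and so
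\[
|y_{n+1}-\alpha_{n+1}|_p=|\alpha_{n+1}|_p\,\frac{|y_n-\alpha_n|_p}{|y_n-a_n|_p}\ge|\alpha_{n+1}|_p.
\]
In particular, at a strict step,
\begin{equation}\label{eq:strict}
|y_n-a_n|_p\ge|\alpha_n|_p\ge p\,|\alpha_n-a_n|_p.
\end{equation}

We claim that if $n>m$ and $\alpha_n\in U_L(\xi,\eps)$ with $|\xi|_p=1$, then $p^{-\eps L}y_n\equiv\xi^c\pmod p$. Step $n-1$ is not of type (S2), since such a step produces an even valuation and $L$ is odd. So it is of type (S1), with a state $(\xi_*,-\eps)$ and a neutral digit $b$, and
\[
p^{-\eps L}y_n=\frac1{p^{\eps L}y_{n-1}-b},\qquad \xi^c=\frac1{\xi_*^c-b}.
\]
If $|\xi_*|_p>1$, step $n-1$ is strict and both numbers lie in $p\ZZ_p$, the first by \eqref{eq:strict}. If $|\xi_*|_p=1$, that step is not strict, so $n-1>m$. The claim then follows by induction, because $\xi_*^c-b$ is a unit.

Since digits are admissible, the claim gives $|y_n-a_n|_p=|\alpha_n-a_n|_p$ at every non-strict step $n>m$. With \eqref{eq:strict} this shows that $y_n\ne a_n$, that is $B_n\ne0$, for all $n\ge m$. By \eqref{eq:prod}, for $n>m$,
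\[
\frac{|\alpha-A_n/B_n|_p}{|\alpha-A_{n-1}/B_{n-1}|_p}=\frac{|\alpha_n-a_n|_p}{|y_n-a_n|_p}.
\]
This ratio is always at most $1$, and infinitely often at most $1/p$.
\end{proof}

\subsection{Finiteness and periodicity}
A rational or quadratic input may enter a cell by accident and follow the wrong orbit for a long time. We now show that the levels grow faster than the height that can be gained in this way.

\begin{lemma}\label{lem:growth}
Let $\alpha$ have degree at most $2$, and suppose that infinitely many steps $n_1<n_2<\cdots$ are of type \textup{(S2)}. Let $L_j$ be the level used at step $n_j$, and put $h_j=\log_pH(\alpha_{n_j})$. Then $L_j\to\infty$, and
\[
h_j=o(L_j),\qquad \log_pH\big(p^{L_j}\alpha_{n_j+1}\big)\le(2+o(1))L_j.
\]
\end{lemma}

\begin{proof}
Fix $j$, and write $L=L_j$, $h=h_j$, $a=a_{n_j}$ and $\eta_0=p^L\alpha_{n_j+1}=p^L/(\alpha_{n_j}-a)$. By Lemma \ref{lem:follow} we have $L\le|v_p(\alpha_{n_{j+1}})|\le8L$, so $L_{j+1}=L^3$. The denominator of $a$ is at most $p^h$ and $|a|\le p^{L+1}$. Lemma \ref{lem:height} b) therefore gives
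\begin{equation}\label{eq:entry}
\log_pH(\eta_0)\le2L+3h+4.
\end{equation}
We show that
\begin{equation}\label{eq:rec}
h_{j+1}\ll L(h+L).
\end{equation}
Let $m=n_{j+1}-n_j-1$. If $m=0$, this follows from \eqref{eq:entry}. Otherwise the $m$ intermediate steps follow an orbit $(\xi_i,\eps_i)$ at level $L$, with $\eps_0=-1$. Write $\alpha_{n_j+1+i}=p^{\eps_iL}\eta_i$ for $0\le i\le m$. If $\eta_0=\xi_0$, then $\eta_m=\xi_m$ has height at most $p^{7L}$, and \eqref{eq:rec} holds.

If $\eta_0\ne\xi_0$, then \eqref{eq:loss}, \eqref{eq:entry} and Lemma \ref{lem:height} c) give
\[
2J_m\le v_p(\eta_0-\xi_0)\ll h+L.
\]
Let $\cM$ be the matrix of the digits $b_0,\dots,b_{m-1}$, so that $\eta_0=\cM\eta_m$. Its entries have a common denominator at most $\prod_{i<m}|\xi_i|_p\le p^{3L+J_m}$. By \eqref{eq:prod} and Proposition \ref{prop:orbit} c), each column $(A,B)$ of $\cM$ satisfies
\[
|Bz-A|\le(p+\sqrt D)^{2J_m+2}
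\]
for both complex roots $z$ of $f_{\xi_0}$. These roots have modulus at most $2p^{3L}$ and are at least $p^{-3L}$ apart, and $D\le5p^{6L}$. Hence $|A|,|B|\le p^{O(L(J_m+1))}$, and Lemma \ref{lem:height} b) yields \eqref{eq:rec}.

For $r_j=h_j/L_j$, the bound \eqref{eq:rec} reads $r_{j+1}\ll(r_j+1)/L_j$. So $r_j\to0$, and \eqref{eq:entry} gives the last assertion.
\end{proof}

\begin{theorem}\label{thm:lagrange}
Let $p$ be an odd prime. The function $S\colon\QQ_p\to\ZZ[1/p]$ of Definition \ref{def:S} is locally constant outside $\{0\}\cup\pm p^{\ZZ}$. For every $\alpha\in\QQ_p$, the expansion \eqref{eq:algo} with $\varphi=S$ has the following properties:
\begin{itemize}
\item[a)] if it is infinite, it converges to $\alpha$;
\item[b)] it is finite if and only if $\alpha$ is rational;
\item[c)] it is infinite and periodic if and only if $\alpha$ is a quadratic irrational.
\end{itemize}
\end{theorem}

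\begin{proof}
Local constancy and a) have been proved. We begin with an observation. Suppose that an infinite expansion uses only (S1) from some point on, with complete quotients $p^{\eps_iL}\eta_i$ following an orbit $(\xi_i,\eps_i)$. By \eqref{eq:loss}, $v_p(\eta_0-\xi_0)\ge2J_m$ for all $m$, so $\eta_0=\xi_0$. Hence $\alpha$ is a quadratic irrational, and its expansion is periodic by Proposition \ref{prop:orbit} a).

Let $\alpha$ be a quadratic irrational. By the observation, to prove periodicity it suffices to exclude that infinitely many steps are of type (S2). Suppose they are. In the notation of Lemma \ref{lem:growth} take $j$ large, and put $L=L_j$, $x=\alpha_{n_j}$, $a=a_{n_j}$ and $\eta=p^L/(x-a)$. Then $v_p(\eta)=-1$. Since $v_p(x-x^c)\le4h_j+2<L$, we have $v_p(x^c-a)<L$, and so $v_p(\eta^c)>0$. Thus $\eta$ is regular and $(\eta,-1)$ is a state. As $\eta$ is the image of $\alpha$ under an element of $\mathrm{GL}_2(\ZZ[1/p])$, the ratio of their discriminants is a power of $p$. The discriminant of $\eta$ is prime to $p$, so it divides that of $\alpha$. By Lemma \ref{lem:growth} and Proposition \ref{prop:orbit} a), the whole orbit of $(\eta,-1)$ has height at most $p^{3L}$. So every later complete quotient lies in a cell, and (S2) is never used again. This is a contradiction.

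Next let $\alpha$ be rational, and suppose that its expansion is infinite. By the observation, Lemma \ref{lem:growth} applies. For large $j$ the rational number $p^{L_j}\alpha_{n_j+1}$ has height at most $p^{3L_j}$, so $\alpha_{n_j+1}$ lies in no cell, by Lemma \ref{lem:height} c). Thus all steps are eventually of type (S2). Let $q_n$ be the prime-to-$p$ part of the denominator of $\alpha_n$. For large $n=n_j$ we have $\alpha_n-a_n=p^{L_j+1}r/q_n$, where $r$ is an integer prime to $pq_n$, and
\[
q_{n+1}=|r|\le\frac{q_n|a_n|+q_n|\alpha_n|}{p^{L_j+1}}\le q_n+p^{h_j-L_j-1}<q_n+1.
\]
So $q_n$ is eventually constant. Consecutive terms are coprime, so the constant is $1$. Then $\alpha_{n+1}=\pm p^{-L_j-1}$ and the algorithm stops, a contradiction. The converse in b) is clear.

Finally, suppose that the expansion is infinite and periodic. By a), some complete quotient $\beta$ with purely periodic expansion is fixed by the matrix $\cM$ of its period. The lower left entry of $\cM$ is non-zero. Otherwise it would vanish for all powers of $\cM$, contrary to Proposition \ref{prop:conv} applied to $\beta$. So $\beta$, and hence $\alpha$, has degree at most $2$. By b), the degree is $2$.
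\end{proof}

\begin{example}
For $p=5$, Example \ref{ex:19} gives the expansion
\[
125\sqrt{19}=\Big[250,\overline{\tfrac3{625},-250,\tfrac1{625},-375,\tfrac2{625},-125}\Big].
\]
All its complete quotients lie in cells of level $3$.
\end{example}

\section{A criterion for non-periodicity of Browkin expansions}\label{sec:crit}

From now on all expansions are Browkin expansions. For $t\in\QQ$ with $|t|_p>1$, let $\alpha_t\in\QQ_p$ be the root of $X^2-tX-1$ with $|\alpha_t|_p>1$. When it is irrational, it is regular and has norm $-1$.

We write $Nz=z\bar z$ for $z\in\ZZ[i]$, and call $z$ \emph{primary} if $z\equiv1\pmod{(1+i)^3}$. Let $(a/n)$ be the Jacobi symbol and $[z/w]$ the quadratic residue symbol of $\ZZ[i]$. For primary $z,w$ and $a\in\ZZ$ one has (see \cite[Chapter 5]{Lem})
\[
[z/w]=[w/z]=[\bar z/\bar w],\qquad [a/w]=(a/Nw).
\]
In particular $(Nz/Nw)=[z/w][\bar z/w]$.

Let $G=\{u\in\ZZ[i]/p:u\bar u=1\}$. This group is cyclic of order $g=p-(-1/p)$, a multiple of $4$. The homomorphism $\rho(z)=z/\bar z$ maps $(\ZZ[i]/p)^\times$ onto $G$, with kernel $\FF_p^\times$. The non-trivial quadratic character $z\mapsto(Nz/p)$ factors through $\rho$, so $(Nz/p)=1$ exactly when $\rho(z)$ is a square in $G$.

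Let $\cZ$ be the set of primary Gaussian integers whose norm is squarefree and prime to $p$. These are the products of primary primes with distinct prime norms different from $p$. All such norms are $\equiv1\pmod4$.

\begin{definition}
A \emph{splitting} of $\zeta\in\cZ$ is an ordered factorization $\zeta=\zeta_1\zeta_2$ with $\zeta_1,\zeta_2\in\cZ\setminus\{1\}$, such that each of $N\zeta_1$, $N\zeta_2$ is a square modulo the other.
\end{definition}

For a splitting, the symbol $[\zeta_1/\zeta_2]$ depends only on the two norms. Indeed, conjugating a prime factor of $\zeta_1$ of norm $q$ multiplies it by $(q/N\zeta_2)=(N\zeta_2/q)=1$, and the same holds for $\zeta_2$ by symmetry.

\begin{proposition}\label{prop:crit}
Let $\zeta=Q+2Pi\in\cZ$ with $\rho(\zeta)=1$, that is, with $p\mid P$. Assume that
\begin{itemize}
\item[a)] for some splitting, $\rho(\zeta_1)$ is a square in $G$ and $[\zeta_1/\zeta_2]=-1$;
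\item[b)] no splitting has $\rho(\zeta_1)=\pm1$.
\end{itemize}
Then the Browkin expansion of $\alpha=\alpha_{Q/P}$ is not periodic.
\end{proposition}

\begin{proof}
Put $n=N\zeta=Q^2+4P^2$, the discriminant of $\alpha$.

\emph{Step 1: no matrix in $\mathrm{GL}_2(\ZZ[1/p])$ of determinant $-1$ fixes $\alpha$.} An eigenvalue of such a matrix would be an element of $\QQ(\sqrt n)$ of norm $-1$, integral over $\ZZ[1/p]$. Its cube lies in $\ZZ[1/p][\sqrt n]$. So $x^2+p^{2k}=ny^2$ would be soluble in integers, and taking $k\ge0$ minimal makes $x$ prime to $p^k$. Reduction modulo $4$ shows that $x$ is even. Then $p^k+ix$ is coprime to its conjugate, and
\[
\pm(p^k+ix)=\theta w^2,\qquad \theta\in\cZ,\quad N\theta=n,\quad w\in\ZZ[i].
\]
Take the splitting in a), put $n_j=N\zeta_j$, and write $\theta=\theta_1\theta_2$ with $\theta_j\in\cZ$ of norm $n_j$. From $\pm2p^k=\theta w^2+\bar\theta\bar w^2$ we get
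\[
(2/n_1)(p/n_1)^k=[\bar\theta_1/\theta_1]\,[\bar\theta_2/\theta_1].
\]
If $\theta_1=a+bi$, then $a$ is odd and $[\bar\theta_1/\theta_1]=(2a/n_1)=(2/n_1)(n_1/|a|)=(2/n_1)$. Therefore $(p/n_1)^k=[\bar\theta_2/\theta_1]=[\zeta_1/\zeta_2]=-1$. This is impossible, since $(p/n_1)=(n_1/p)=1$.

\emph{Step 2: the middle of the period.} Suppose that the expansion is periodic. By Proposition \ref{prop:galois} it is purely periodic, say with least period $\ell$. As $-1/\alpha^c=\alpha$, the same proposition gives $a_j=a_{\ell-1-j}$ for $0\le j<\ell$. By Step 1, $\ell=2m$ is even. Let $\beta=\alpha_m$, and let $\cM$ be the matrix of $a_0,\dots,a_{m-1}$. Then $\beta$ is regular, $\beta\ne\alpha$, and
\[
-1/\beta^c=[a_{m-1},\dots,a_0,\alpha]=[a_m,\dots,a_{\ell-1},\alpha]=\beta.
\]
Moreover $\beta\ne-\alpha$. For even $m$, equality would contradict Step 1 applied to $\cM\cdot\mathrm{diag}(-1,1)$. For odd $m$, it would give $-a_j=a_{m+j}=a_{m-1-j}$, hence $a_{(m-1)/2}=0$, whereas $|a_j|_p>1$ for all $j$.

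\emph{Step 3: $\beta$ yields a splitting.} Let $F(X,Y)=PX^2-QXY-PY^2$. The form $F\circ\cM$ has coefficients in $\ZZ[1/p]$, discriminant $n$, and roots $\beta,\beta^c$ of product $-1$. So it equals $P'X^2-Q'XY-P'Y^2$, where $Q'^2+4P'^2=n$ and $|Q'/P'|_p=|\beta|_p>1$. It follows that $P',Q'\in\ZZ$, that $p\mid P'$, and that $Q'$ is odd. Thus $\zeta'=Q'+2P'i$ is, up to sign, an element of $\cZ$ of norm $n$. So there is a factorization in $\cZ$, unrelated to that of Step 1, with
\[
\zeta=\zeta_1\zeta_2,\qquad \zeta'=\pm\zeta_1\bar\zeta_2 .
\]
Neither factor is $1$, because $\beta\ne\pm\alpha$. From $\rho(\zeta)=\rho(\zeta')=1$ we get $\rho(\zeta_1)^2=1$, so $\rho(\zeta_1)=\pm1$.

With $z=X+iY$ we have $2F=-\mathrm{Im}(\bar\zeta z^2)$, and likewise for $F\circ\cM$ and $\zeta'$. The linear map $\cM$ is $z\mapsto\lambda z+\mu\bar z$, with $\lambda,\mu\in\QQ(i)$ and $|\lambda|^2-|\mu|^2=\pm1$. Comparing coefficients gives
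\[
\bar\zeta\lambda\mu=\zeta\bar\lambda\bar\mu,\qquad \bar\zeta'=\bar\zeta\lambda^2-\zeta\bar\mu^2.
\]
Multiply the second relation by $\bar\lambda$ and by $\mu$, and use the first. We obtain $\bar\zeta'\bar\lambda=\pm\bar\zeta\lambda$ and $\bar\zeta'\mu=\pm\zeta\bar\mu$. So each of $\lambda/\zeta_2$ and $\mu/\zeta_1$ is real or purely imaginary, and
\[
u^2N\zeta_2-v^2N\zeta_1=\pm1\qquad\text{for some }u,v\in\QQ.
\]
At a prime $q\mid N\zeta_2$ the first term is zero or has odd valuation, and the second is zero or has even valuation. Hence $v^2N\zeta_1\equiv\mp1\pmod q$, and $N\zeta_1$ is a square modulo $q$. The same holds with the indices exchanged. So $\zeta=\zeta_1\zeta_2$ is a splitting with $\rho(\zeta_1)=\pm1$, contrary to b).
\end{proof}

\begin{example}
Let $p=7$, $\zeta_1=-1+6i$ and $\zeta_2=-11+4i$, so that $\zeta=-13-70i$. The norms $37$ and $137$ are prime, and $137\equiv10^2\pmod{37}$. We have $[\zeta_2/\zeta_1]=(2/37)=-1$, and $\rho(\zeta_1)=i$ is a square in $G$, which has order $8$. So $\alpha_{13/35}=(13+\sqrt{5069})/70$, where $\sqrt{5069}\equiv-1\pmod 7$, is not periodic.
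\end{example}

\section{Density of non-periodic expansions}\label{sec:count}

Let $Z(X)$ be the number of $\zeta\in\cZ$ with $N\zeta\le X$, and let $\omega(z)$ be the number of prime factors of $z\in\cZ$. The series $\sum_{\zeta\in\cZ}N\zeta^{-s}$ is the zeta function of $\QQ(i)$ times an Euler product which converges absolutely for $\mathrm{Re}\,s>1/2$ and is positive at $1$. Hence $Z(X)\asymp X$. For fixed $c>0$, the usual upper bound for non-negative multiplicative functions \cite[Theorem 01]{HT} gives
\begin{equation}\label{eq:mean}
\sum_{z\in\cZ,\ Nz\le Y}c^{\omega(z)}\ll Y(\log2Y)^{c-1}.
\end{equation}

\subsection{Two character sum estimates}
The following lemmas are variants of estimates in \cite{FK}. We prove them in the form that we need.

\begin{lemma}\label{lem:bil}
For primary $z,w$, let $K(z,w)$ be one of $[z/w]$, $[\bar z/w]$, $(Nz/Nw)$ when $Nz$ and $Nw$ are coprime, and $0$ otherwise. If $|a_z|,|b_w|\le1$ and $M,M'\ge1$, then
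\[
\Sigma:=\sum_{Nz\le M}\sum_{Nw\le M'}a_zb_wK(z,w)\ll MM'\min(M,M')^{-1/13}(\log2MM')^3.
\]
\end{lemma}

\begin{proof}
The function $K$ is symmetric and completely multiplicative in each variable. Assume $M\ge M'$, and put $Y=M^6$. If $Nw$ is not a square, $K(\cdot,w)$ is a non-trivial character modulo $Nw$. Tiling the disc by squares of side $4Nw$ shows that its sum over primary $z$ with $Nz\le Y$ is $\ll Nw\sqrt Y+(Nw)^2$. For any $\eps>0$ there are $O(M'^{1+\eps})$ pairs $w_1,w_2$ of norm at most $M'$ with $N(w_1w_2)$ a square. So for $|b'_w|\le1$,
\[
\sum_{Nz\le Y}\Big|\sum_{Nw\le M'}b'_wK(z,w)\Big|^2\ll YM'^{1+\eps}+M'^4\sqrt Y+M'^6\ll YM'^{1+\eps}.
\]
By H\"older's inequality,
\[
|\Sigma|^6\ll M'^5\sum_w\Big|\sum_za_zK(z,w)\Big|^6=M'^5\sum_{Nz\le Y}c_z\sum_wb'_wK(z,w).
\]
Here $|b'_w|=1$, and $|c_z|$ is bounded by the sixfold divisor function of $\ZZ[i]$, so that $\sum|c_z|^2\ll Y(\log2Y)^{35}$. Cauchy's inequality gives $|\Sigma|^6\ll M^6M'^{11/2+\eps}(\log2M)^{18}$, which suffices.
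\end{proof}

We use the Siegel--Walfisz theorem for $\QQ(i)$ \cite{Mit,Gol}. It states that, for fixed $C$, an odd integer $m\le(\log y)^C$ and a non-trivial character $\chi$ of $(\ZZ[i]/m)^\times$, the sum of $\chi(\pi)$ over the primary primes with $N\pi\le y$ is $O_C(y(\log y)^{-C})$.

\begin{lemma}\label{lem:sw}
Fix $C>0$ and $0<c\le1$. Let $\chi$ be a non-trivial character of $(\ZZ[i]/m)^\times$ with $m$ odd, and let $r$ be a positive integer. If $m$ and $\log r$ are at most $(\log Y)^C$, then
\[
\sum_{z\in\cZ,\ Nz\le Y,\ (Nz,r)=1}c^{\omega(z)}\chi(z)\ll_C Y(\log Y)^{-C}.
\]
\end{lemma}

\begin{proof}
Put $y_0=\exp\sqrt{\log Y}$. By Rankin's method, the number of $z$ having no prime factor of norm above $y_0$ is $\ll Yy_0^{-1}(\log Y)^{O(1)}$. Write any other $z$ as $\pi z'$, where $\pi$ is its prime factor of largest norm. For fixed $z'$, the norm of $\pi$ runs over a subinterval of $(y_0,Y/Nz']$. The inert primes and the divisors of $pr$ must be omitted, and they number $O(\sqrt{Y/Nz'}+\log2r)$. So the sum over $\pi$ is $\ll(Y/Nz')(\log Y)^{-C-1}$, by the Siegel--Walfisz theorem with exponent $2C+2$. Summing over $z'$ costs a factor $O(\log Y)$.
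\end{proof}

\subsection{Counting splittings}
The \emph{label} of a splitting is $(\rho(\zeta_1),[\zeta_1/\zeta_2])\in G\times\{\pm1\}$. Two splittings of $\zeta$ are \emph{independent} if they differ as unordered factorizations.

\begin{proposition}\label{prop:moments}
Let $k\in\{0,1,2\}$ and fix $k$ labels. Consider the tuples consisting of some $\zeta\in\cZ$, with $N\zeta\le X$ and $\rho(\zeta)=1$, and of $k$ splittings of $\zeta$ with these labels, independent if $k=2$. Their number is
\[
\Big(\frac{c_k}{(2g)^k}+o(1)\Big)\frac{Z(X)}g,\qquad\text{where } c_0=1,\quad c_1=2,\quad c_2=8.
\]
\end{proposition}

\begin{proof}
For $k=0$, apply Lemma \ref{lem:sw} to $\psi\circ\rho$ for the non-trivial characters $\psi$ of $G$. Let now $k\in\{1,2\}$.

\emph{Expansion in characters.} Giving $k$ ordered factorizations of $\zeta$ amounts to giving a vector $x(\pi)\in\FF_2^k$ for each prime $\pi\mid\zeta$, where $x_j(\pi)=1$ means that $\pi$ divides the first factor of the $j$-th factorization. The factorizations are non-trivial and independent exactly when the $x(\pi)$ span $\FF_2^k$ affinely. The indicator of the quadratic residue conditions is
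\[
2^{-k\omega(\zeta)}\prod_{j=1}^k\prod_{\pi\mid\zeta}\Big(1+\prod_{\pi'\mid\zeta,\ \pi'\ne\pi}(N\pi'/N\pi)^{x_j(\pi)+x_j(\pi')}\Big).
\]
Expand this product, and record the terms chosen at $\pi$ by a vector $y(\pi)\in\FF_2^k$. For $u=(x,y)\in\FF_2^{2k}$, let $z_u$ be the product of the primes with $(x(\pi),y(\pi))=u$, and put $\Phi(u)=x\cdot y$. Let $V=\{u:z_u\ne1\}$.

We detect the condition $\rho(\zeta)=1$ and the labels by characters $\psi_0,\dots,\psi_k$ of $G$ and a vector $e\in\FF_2^k$. Put $\psi_u=\psi_0\prod_{j:\,x_j=1}\psi_j$. By reciprocity, our count is $g^{-1}(2g)^{-k}$ times a linear combination of the sums
\[
\Sigma(V,\psi,e)=\sum_{(z_u)}\ \prod_{u\in V}\frac{\psi_u(\rho(z_u))}{2^{k\omega(z_u)}}
\prod_{\{u,u'\}}(Nz_u/Nz_{u'})^{\Phi(u+u')}\,[z_u/z_{u'}]^{e\cdot(x+x')}.
\]
The last product is over pairs of distinct elements $u=(x,y)$, $u'=(x',y')$ of $V$. The $z_u$, for $u\in V$, run over elements of $\cZ\setminus\{1\}$ with pairwise coprime norms of product at most $X$. The set $V$ runs over the subsets whose $x$-coordinates span $\FF_2^k$ affinely. The coefficients of the combination have modulus $1$, and equal $1$ when $\psi$ and $e$ are trivial.

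Call $u,u'$ \emph{linked} if $\Phi(u+u')\ne0$ or $e\cdot(x+x')\ne0$. The factor attached to a linked pair is one of the symbols $K$ of Lemma \ref{lem:bil}. In a set with no linked pair, the differences from a fixed element are zeros of $\Phi$ and are mutually orthogonal for its polar form. So they span a subspace on which the non-degenerate form $\Phi$ vanishes, and this has dimension at most $k$. Such a set therefore has at most $2^k$ elements, with equality only for a coset of such a subspace.

Call $(V,\psi,e)$ \emph{principal} if $|V|=2^k$, no two elements of $V$ are linked, and $\psi_u=1$ for all $u\in V$. By the spanning condition, $V$ is then a graph $\{(x,Ex+y_0)\}$ with $x\cdot Ex=0$ for all $x$, and $e$ and $\psi$ are trivial. There are $2^{k(k-1)/2}$ such matrices $E$ and $2^k$ vectors $y_0$, hence $c_k$ principal triples. It remains to show that $\Sigma=Z(X)+o(X)$ for these, and $\Sigma=o(X)$ for the others.

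\emph{Principal triples.} Put $X_1=\exp((\log X)^{1/20})$, and call $z_u$ \emph{large} if $Nz_u\ge X_1$. For any triple, consider the terms with fewer than $2^k$ large variables, allowing also the value $z_u=1$. Let $z$ be the product of the large variables and $w$ that of the others. Since $(2^k-1)/2^k\le3/4$ and $4^k/2^k\le4$, the sum of the absolute values of these terms is, by \eqref{eq:mean},
\begin{equation}\label{eq:few}
\ll\sum_{Nw\le X_1^{16}}4^{\omega(w)}\sum_{Nz\le X/Nw}(3/4)^{\omega(z)}\ll\frac{X(\log X_1)^4}{(\log X)^{1/4}}=o(X).
\end{equation}
For a principal triple, allowing $z_u=1$ turns $\Sigma$ into exactly $Z(X)$. So $\Sigma=Z(X)+o(X)$.

\emph{Other triples.} Call $u\in V$ \emph{active} if $\psi_u\ne1$ or $u$ is linked to an element of $V$. The inactive elements, together with any one further element of $V$, contain no linked pair. So a triple with at least $2^k$ inactive elements is principal. For the other triples, \eqref{eq:few} lets us restrict to the terms in which some active variable is large.

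Put $\delta=(\log X)^{-20}$. Divide the range into $O((\log X)^{336})$ boxes $Y_u\le Nz_u<(1+\delta)Y_u$, with $Y_u\in X_1(1+\delta)^{\ZZ}$. The boxes with $\prod_u(1+\delta)Y_u>X$ involve $O(\delta X)$ values of $\zeta=\prod z_u$, each with total weight at most $4^{\omega(\zeta)}$. By Cauchy's inequality and \eqref{eq:mean}, they contribute $\ll X\delta^{1/2}(\log X)^{15/2}=o(X)$.

In any remaining box the condition $N\zeta\le X$ is automatic. Choose an active $u$ with $Y_u\ge X_1$. If some $u'$ linked to $u$ has $Y_{u'}\ge(\log X)^{5000}$, fix the other variables and apply Lemma \ref{lem:bil} to $z_u$ and $z_{u'}$. If not, fix all variables except $z_u$. The summand is then a constant times $2^{-k\omega(z_u)}\chi(z_u)$. Here $\chi$ is a character modulo $p\prod Nz_{u'}\le(\log X)^{O(1)}$, the product being over the $u'$ linked to $u$. It is non-trivial, because $u$ is active, the $z_{u'}$ differ from $1$, and the moduli are coprime. Since $\log X\le(\log Y_u)^{20}$, Lemma \ref{lem:sw} applies, with $r$ the product of the other norms. In both cases the box contributes $O(X(\log X)^{-380})$. Summing over the boxes gives $o(X)$.
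\end{proof}

\subsection{The density theorem}
Let $\mathcal T(X)$ be the set of fractions $t=Q/P$ in lowest terms such that $p\mid P$ and $Q^2+4P^2$ is squarefree and at most $X$.

\begin{theorem}\label{thm:density}
Let $p\ge7$ and $\gamma=1-4/g$, where $g=p-(-1/p)$. Then $\#\mathcal T(X)\asymp X$, and
\[
\liminf_{X\to\infty}\frac{\#\{t\in\mathcal T(X):\ \alpha_t\text{ has non-periodic Browkin expansion}\}}{\#\mathcal T(X)}
\ \ge\ \frac{\gamma^3}{4+2\gamma}\ \ge\ \frac1{40}.
\]
In particular, among the quadratic irrationals of norm $-1$ in $\QQ_p$, ordered by height, those with non-periodic Browkin expansion have positive lower density.
\end{theorem}

\begin{proof}
The map $Q+2Pi\mapsto Q/P$ is a bijection from the set of $\zeta\in\cZ\setminus\{1\}$ with $N\zeta\le X$ and $\rho(\zeta)=1$ onto $\mathcal T(X)$. All sums below are over this set. By Proposition \ref{prop:moments}, its size is asymptotic to $W=Z(X)/g$.

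Since $p\ge7$, we have $g\ge8$ and $\gamma\ge1/2$. Let $R(\zeta)$ count the splittings for which $[\zeta_1/\zeta_2]=-1$ and $\rho(\zeta_1)$ is a square different from $\pm1$. This allows $g/2-2=\gamma g/2$ labels. Let $R'(\zeta)$ count the splittings with $\rho(\zeta_1)=\pm1$, which allows $4$ labels. The two families are disjoint. Each is stable under exchanging the factors, because $\rho(\zeta_2)=\rho(\zeta_1)^{-1}$. Proposition \ref{prop:moments} therefore gives
\[
\sum R\sim\frac\gamma2W,\qquad \sum RR'\sim\frac{4\gamma}gW,\qquad \sum R(R-2)\sim\frac{\gamma^2}2W.
\]
As $R'$ is even,
\[
\sum_{R'=0}R\ \ge\ \sum R\Big(1-\frac{R'}2\Big)\sim\frac{\gamma^2}2W.
\]
By Cauchy's inequality, the number of $\zeta$ with $R>0$ and $R'=0$ is at least
\[
\Big(\frac{(\gamma^2/2)^2}{\gamma+\gamma^2/2}+o(1)\Big)W=\Big(\frac{\gamma^3}{4+2\gamma}+o(1)\Big)W.
\]
Each such $\zeta$ satisfies the hypotheses of Proposition \ref{prop:crit}. Finally, $H(\alpha_t)\le\sqrt X$ for $t\in\mathcal T(X)$, and there are $O(X)$ quadratic irrationals of norm $-1$ and height at most $\sqrt X$.
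\end{proof}

\begin{remark}
For $p=3$ and $p=5$ we have $g=4$, so the squares in $G$ are $\pm1$ and the two hypotheses of Proposition \ref{prop:crit} are incompatible. Our method does not decide whether Browkin's algorithm satisfies Lagrange's theorem for these two primes.
\end{remark}

\end{document}
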